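\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}
\title{Expanding families without property $\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite quotients of a finitely generated group with property $\tau$ form an
expanding family. We show that not every expanding family of finite groups is
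obtained in this way. The examples are explicit extensions of elementary abelian
$p$-groups by $\SL_d(\F_p)$, and any finitely generated group which maps onto all
of them has a finite index subgroup which maps onto $\Z$. As a consequence there
is a profinite group with a spectral gap in which no dense finitely generated
subgroup has property $\tau$. We also prove that split perfect algebraic groups
over large prime fields are expanders with constants independent of their
dimension. The proofs combine exponential sums, Hilbert's basis theorem and the
normal basis theorem.
\end{abstract}

{
\renewcommand{\thetheorem}{\arabic{theorem}}
\section*{Introduction}

Since the work of Margulis~\cite{Ma}, the standard way to turn a family of finite
groups into expanders has been to find one infinite group with Kazhdan's property
\emph{T}, or at least with property $\tau$, which maps onto all of them. The scope
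of this method grew considerably when Kassabov and Nikolov~\cite{KN} proved
property $\tau$ for the universal lattices $\SL_d(\Z[x_1,\dots,x_n])$, $d\geq 3$.
Shalom and Vaserstein strengthened this to property \emph{T} (see~\cite{Sh} and
the introduction of~\cite{EJK}), and Ershov and Jaikin-Zapirain~\cite{EJ} extended
it to elementary groups over all finitely generated rings. It is natural to ask
whether a suitable infinite group stands behind \emph{every} expanding family.

Our main result, Theorem~\ref{main}, is that the answer is no.

\medskip

Let $G$ be a finite or profinite group and $S$ a finite subset of $G$. The
\emph{Kazhdan constant} $\KC(G;S)$ is the infimum of $\max_{s\in S}\|\pi(s)v-v\|$,
taken over all continuous unitary representations $\pi$ of $G$ without nonzero
invariant vectors and all unit vectors $v$. If it is positive, then $S$ generates
a dense subgroup.

\begin{definition}
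A family $\mathcal F$ of finite groups is \emph{expanding} if there are $r$ and
$\epsilon>0$ such that every $G\in\mathcal F$ has a subset $S$ with $|S|\leq r$
and $\KC(G;S)\geq\epsilon$.
\end{definition}

Equivalently, the groups in $\mathcal F$ have Cayley graphs of bounded degree
which are expanders, see~\cite{Lu}.

\begin{definition}
A group $\Gamma$ with a finite generating set $S$ has \emph{property $\tau$} if
the Kazhdan constants of its finite quotients with respect to the image of $S$
are bounded away from $0$. A \emph{mother group} for a family $\mathcal F$ is a
finitely generated group which maps onto every member of $\mathcal F$.
\end{definition}

A family which has a mother group with property $\tau$ is therefore expanding.
The basic expanding family is given by the following theorem, which comes from
the work of Kazhdan for $d\geq3$ and of Selberg for $d=2$, see~\cite[Chapters 3
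and 4]{Lu}.

\begin{theorem}\label{KS}
Let $d\geq 2$ and $E=\{\Id+e_{i,j}\mid i\neq j\}$. There is $\kappa_d>0$ such that
$\KC(\SL_d(\Z/m\Z);E)\geq\kappa_d$ for all $m\geq 2$.
\end{theorem}

The problem of finding mother groups for expanding families was put forward by
Ershov, Jaikin-Zapirain and Kassabov~\cite[\S1 and \S9]{EJK}. Their motivation was
the theorem that all nonabelian finite simple groups form an expanding
family~\cite{Ka,KLN,BGT}. They constructed a mother group with property \emph{T}
for the simple groups of Lie type and rank at least $2$. They also observed that
the groups $\SL_2(\F_p)$ have no such mother group, so the most one can hope for
in general is property $\tau$.

\medskip

We now describe our family. Fix $d\geq2$. For a commutative ring $A$ let $V_j(A)$
be the $j$-th symmetric power of $A^d$, and let $\sigma_j$ be the representation
of $\SL_d(A)$ on it. Put
$$
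M_k(A)=\bigoplus_{j=1}^k\End(V_j(A)),\qquad
g\cdot(Y_1,\dots,Y_k)=(\sigma_1(g)Y_1,\dots,\sigma_k(g)Y_k).
$$
For $k\geq1$ and a prime $p\geq16k^2$ define
$$
G_{k,p}=M_k(\F_p)\rtimes\SL_d(\F_p),\qquad S_{k,p}=E\cup\{\iota\},
$$
where $\iota=(\Id,\dots,\Id)\in M_k(\F_p)$.

\begin{theorem}\label{main}
The groups $G_{k,p}$ form an expanding family: $\KC(G_{k,p};S_{k,p})\geq\kappa_d/8$.

No subfamily in which $k$ is unbounded has a mother group with property $\tau$.
\end{theorem}

For $d\geq3$ the condition on $k$ is exactly the right one. The group
$M_k(\R)\rtimes\SL_d(\R)$ has property \emph{T} because $M_k(\R)$ has no nonzero
fixed vectors~\cite{Wa}. Hence so does its lattice $M_k(\Z)\rtimes\SL_d(\Z)$, which
maps onto every $G_{k',p}$ with $k'\leq k$.

It has been known since~\cite{ALW} that an expanding family can have \emph{some}
bounded generating sets which do not expand, and hence some mother groups without
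property $\tau$. Theorem~\ref{main} concerns all mother groups. In fact they fail
to have property $\tau$ in a very strong way. Write $b_1(H)=\dim_\Q\Hom(H,\Q)$.

\begin{theorem}\label{betti}
Let $\Gamma$ be a finitely generated group which maps onto groups $G_{k,p}$ with
$k$ arbitrarily large. Then for every $\epsilon>0$ it has a normal subgroup $H$ of
finite index with $b_1(H)\geq(1-\epsilon)[\Gamma:H]$. In particular some subgroup
of finite index in $\Gamma$ maps onto $\Z$.
\end{theorem}

\begin{corollary}\label{profinite}
The profinite group $P=\prod_{p\geq17}G_{\lfloor\sqrt p/4\rfloor,\,p}$ has a finite
subset $S$ with $\KC(P;S)\geq\kappa_d/8$, but every dense finitely generated
subgroup of $P$ has a finite index subgroup which maps onto $\Z$.
\end{corollary}

The idea is that $G_{k,p}$ expands because $p$ is large compared with $k$, and
that a finitely generated group cannot respect this inequality. The quotient
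$G_{k,p}$ gives many cocycles with values in $V_j(\F_p)$ for $j\leq k$. By Hilbert's
basis theorem, once $k$ is large there are many cocycles for \emph{all} $j$,
including $j$ far larger than $p$. These force a large abelian section, by the
following result.

\begin{theorem}\label{cocycles}
Let $\Gamma$ be a finitely generated group, $K$ a field and
$\rho:\Gamma\to\SL_d(K)$ a homomorphism whose kernel $H$ has finite index. Suppose
that for every $j\geq1$
\begin{equation}\tag{$*_j$}
\dim_K Z^1(\Gamma,V_j(K))\geq 2\dim_K V_j(K).
\end{equation}
Then $\dim_K\Hom(H,K)>[\Gamma:H]$.
\end{theorem}

The comparison of cohomology in high symmetric powers with the mod $p$ homology
of congruence subgroups goes back to Finis, Grunewald and Tirao~\cite{FGT}, who
used it for lattices in $\SL_2(\mathbb C)$. Its relation to $L^2$-Betti numbers is
studied in~\cite{GS}. That large abelian sections obstruct expansion is due to
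Lubotzky and Weiss~\cite{LW}. The use of an orbit with small Fourier coefficients
to make a semidirect product expand comes from~\cite{ALW}.

\medskip

The first half of Theorem~\ref{main} is an explicit case of a general phenomenon.
Call a connected linear algebraic group $\bG$ over $\Q$ \emph{split perfect} if
$\bG=[\bG,\bG]$ and its Levi subgroup is split and simply connected. For large $p$
the group $\bG(\F_p)$ is defined by choosing any model of $\bG$.

\begin{theorem}\label{perfect}
Let $\bG$ be a split perfect group whose Lie algebra is generated by $r$ elements.
For all sufficiently large primes $p$ the group $\bG(\F_p)$ has a subset $S$ with
$$
|S|\leq 4(r+1),\qquad \KC(\bG(\F_p);S)\geq\frac{\kappa_2}{4(r+1)}.
$$
\end{theorem}

For a fixed perfect group, expansion with respect to the generators of any Zariski
dense finitely generated subgroup of $\bG(\Q)$ is a much deeper theorem of Salehi
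Golsefidy and Varj\'u~\cite{SGV}, whose constants depend on the group. In
Theorem~\ref{perfect} only the lower bound on $p$ depends on $\bG$. So for each $r$
these groups together form one expanding family. The Lie algebra of
$M_k\rtimes\SL_d$ is generated by $\iota$ and two generators of $\mathfrak{sl}_d$, so
for $r\geq3$ this family has no mother group with property $\tau$.

\medskip

We do not decide whether the nonabelian finite \emph{simple} groups have a mother
group with property $\tau$. Nor do we settle the conjecture, recorded in~\cite{KN},
that the universal lattices are boundedly generated by elementary matrices.

\bigskip

The paper is arranged as follows. In Section~\ref{outline} we deduce
Theorem~\ref{main} from Proposition~\ref{expansion}, which is proved in
Section~\ref{sums}, and Theorem~\ref{cocycles}, which is proved in
Section~\ref{free}. Section~\ref{dense} proves Theorem~\ref{betti} and
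Corollary~\ref{profinite}, and Section~\ref{algebraic} proves Theorem~\ref{perfect}.

\bigskip

\textbf{Notation:} The integer $d\geq2$ is fixed throughout. We write
$x_1,\dots,x_d$ for the standard basis of $A^d$. Thus $V_j(A)$ consists of the forms
of degree $j$ in the $x_i$, which we also evaluate on the dual of $A^d$. Its rank is
denoted by $N_j$. For a $\Gamma$-module $V$, the space $Z^1(\Gamma,V)$ consists of the
maps $z:\Gamma\to V$ with $z(gh)=z(g)+gz(h)$.
}

\section{Proof of Theorem~\ref{main}}\label{outline}

The first assertion is the case of one factor in the following statement.

\begin{proposition}\label{expansion}
Let $G=\prod_{i=1}^nG_{k_i,p_i}$, where the primes $p_i$ are distinct, and let $S$ be
the diagonal copy of $E\cup\{\iota\}$. Then $\KC(G;S)\geq\kappa_d/8$.
\end{proposition}

For the second assertion fix a presentation
$\Gamma=\langle y_1,\dots,y_r\mid\mathcal R\rangle$ with $r\geq2$, where $\mathcal R$
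may be infinite. For a $\Gamma$-module $V$, evaluation at the generators identifies
$Z^1(\Gamma,V)$ with the set of $(z_1,\dots,z_r)\in V^r$ such that
\begin{equation}\label{fox}
\sum_{i=1}^r\frac{\partial w}{\partial y_i}\,z_i=0\qquad\text{for all }w\in\mathcal R,
\end{equation}
where $\partial w/\partial y_i$ are the Fox derivatives. We begin with three lemmas.

\begin{lemma}\label{many}
Let $\Gamma\to G_{k,p}$ be surjective, and let $\rho:\Gamma\to\SL_d(\F_p)$ be its
composition with the projection. Then $\rho$ satisfies $(*_j)$ for $1\leq j\leq k$.
\end{lemma}
\textbf{Proof:}
Cocycles of $G_{k,p}$ pull back injectively to $\Gamma$. For $u,v\in V_j(\F_p)$ the map
$$
(Y,g)\mapsto Y_ju+\sigma_j(g)v-v
$$
is a cocycle of $G_{k,p}$, and it is enough to show that it vanishes only if $u=v=0$.

Suppose that it vanishes. Its value at $\iota$ is $u$, so $u=0$ and the form $v$ is
invariant under $\SL_d(\F_p)$. Hence $v$ is constant on the nonzero vectors of the
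dual space. If $\xi,\xi'$ are linearly independent, then $v(\xi'+t\xi)$ is a
polynomial in $t$ of degree at most $j<p$ which is constant on $\F_p$. Its
coefficient at $t^j$ is $v(\xi)$, so $v(\xi)=0$. Thus $v$ vanishes at all points, and
$v=0$ because its degree is less than $p$.
$\square$

\begin{lemma}\label{noether}
There are an integer $k_0$, a finitely generated commutative ring $\mathcal A$
(possibly zero) and a homomorphism $\rho_{\mathcal A}:\Gamma\to\SL_d(\mathcal A)$ such
that, for every field $K$ and every $\rho:\Gamma\to\SL_d(K)$, the following are
equivalent:
\begin{enumerate}
\item $\rho$ satisfies $(*_j)$ for $1\leq j\leq k_0$;
\item $\rho$ satisfies $(*_j)$ for all $j\geq1$;
\item $\rho$ is obtained from $\rho_{\mathcal A}$ by a ring homomorphism $\mathcal A\to K$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Let $\mathcal B$ be the coordinate ring of $\SL_d^r$ over $\Z$, and send
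$y_1,\dots,y_r$ to the $r$ generic matrices in $\SL_d(\mathcal B)$. For
$V=V_j(\mathcal B)$ the system~(\ref{fox}) is given by a matrix $D_j$ over $\mathcal B$
with $rN_j$ columns. Let $J_k$ be the ideal generated by the entries of the matrices
$w-\Id$, $w\in\mathcal R$, and by the minors of size $(r-2)N_j+1$ of $D_j$ for
$1\leq j\leq k$.

A homomorphism $\mathcal B\to K$ kills $J_k$ if and only if it defines a
representation of $\Gamma$ for which $D_j$ has rank at most $(r-2)N_j$ for all
$j\leq k$. This rank condition is $(*_j)$. Since $\mathcal B$ is Noetherian, the chain
$J_1\subseteq J_2\subseteq\cdots$ is constant from some index $k_0$ on. Take
$\mathcal A=\mathcal B/J_{k_0}$.
$\square$

\medskip

Note that $k_0$ does not depend on the characteristic of $K$. The third lemma is a
form of the inequality of Lubotzky and Weiss~\cite{LW}.

\begin{lemma}\label{LW}
Let $H$ be a subgroup of index $n$ in $\Gamma$ with $\dim\Hom(H,\F_p)\geq n$, and let
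$m$ be a positive integer with $m^r<p$. Then $\Gamma$ has a finite quotient whose
Kazhdan constant with respect to $y_1,\dots,y_r$ is at most $2\pi/m$.
\end{lemma}
\textbf{Proof:}
Let $T$ be a set of representatives for $\Gamma/H$. For $t\in T$ write
$y_it=t'h_{i,t}$ with $t'\in T$ and $h_{i,t}\in H$. Cut the unit circle into $m$ equal
arcs. The group $H$ has at least $p^n>m^{rn}$ characters of order dividing $p$, so
two of them send each of the $rn$ elements $h_{i,t}$ to the same arc. Their ratio
$\chi$ is nontrivial and satisfies $|\chi(h_{i,t})-1|\leq2\pi/m$.

The representation of $\Gamma$ induced from $\chi$ has finite image, and by Frobenius
reciprocity it has no nonzero invariant vectors. It has an orthonormal basis
$(v_t)_{t\in T}$ with $y_iv_t=\chi(h_{i,t})v_{t'}$. Therefore each $y_i$ moves the
unit vector $n^{-1/2}\sum_tv_t$ by at most $2\pi/m$.
$\square$

\medskip

Now suppose that $\Gamma$ maps onto groups $G_{k,p}$ with $k$ arbitrarily large.
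Given $m$, choose one of them with $k\geq k_0$ and $p>m^r$, which is possible because
$p\geq16k^2$. By Lemma~\ref{many} the resulting $\rho:\Gamma\to\SL_d(\F_p)$ satisfies
$(*_j)$ for $j\leq k_0$, and by Lemma~\ref{noether} it satisfies $(*_j)$ for all $j$.
Theorem~\ref{cocycles} shows that Lemma~\ref{LW} applies to $H=\ker\rho$. So $\Gamma$
has a finite quotient with Kazhdan constant at most $2\pi/m$. As $m$ was arbitrary,
$\Gamma$ does not have property $\tau$.

It remains to prove Proposition~\ref{expansion} and Theorem~\ref{cocycles}.

\section{Uniform expansion of the groups $G_{k,p}$}\label{sums}

Let $\psi$ be a nontrivial additive character of $\F_p$. We use Weil's
bound~\cite{We}: if $f\in\F_p[t]$ has degree $l$ with $1\leq l<p$, then
$|\sum_t\psi(f(t))|\leq(l-1)\sqrt p$. We also use the elementary fact that a nonzero
polynomial of total degree $l$ vanishes on a proportion at most $l/p$ of the points
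of $\F_p^n$.

\begin{lemma}\label{bias}
Let $p\geq16k^2$ and $L=\SL_d(\F_p)$. For every nontrivial character $\chi$ of
$M_k(\F_p)$ we have
$$
\Bigl|\frac1{|L|}\sum_{g\in L}\chi(g\cdot\iota)\Bigr|\leq\frac12 .
$$
\end{lemma}
\textbf{Proof:}
There are $X_j\in\End(V_j(\F_p))$, not all zero, such that
$\chi(g\cdot\iota)=\psi(f(g))$ with $f(g)=\sum_j\tr(X_j\sigma_j(g))$. Let $l$ be the
largest index with $X_l\neq0$.

The matrix $u(t)=\Id+te_{1,2}$ sends $x_2$ to $x_2+tx_1$ and fixes the other $x_i$. So
$\sigma_j(u(t))$ is a polynomial of degree at most $j$ in $t$. The coefficient of $t^l$
in $\sigma_l(u(t))$ is the rank one operator $F\mapsto F(\xi_2)x_1^l$, where
$\xi_1,\dots,\xi_d$ is the dual basis. It follows that for $a,b\in L$ the function
$t\mapsto f(a\,u(t)\,b)$ is a polynomial of degree at most $l$, whose coefficient at
$t^l$ is
$$
\Phi(v,\xi)=\bigl(X_l(v^l)\bigr)(\xi),\qquad\text{where } v=ax_1,\quad \xi=\xi_2\circ b .
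$$

Since $l<p$, all multinomial coefficients in the expansion of $v^l$ are nonzero.
Hence $\Phi$ is a nonzero polynomial of total degree $2l$ in $(v,\xi)$, and it
vanishes on a proportion at most $2l/p$ of all pairs. It vanishes whenever $v=0$ or
$\xi=0$, so the same bound holds among the pairs of nonzero vectors.

Choose $a,b\in L$ and $t\in\F_p$ independently and uniformly. Then $a\,u(t)\,b$ is
uniform in $L$, and $(v,\xi)$ is uniform among the pairs of nonzero vectors. Averaging
first over $t$, and applying Weil's bound when $\Phi(v,\xi)\neq0$, we see that the
mean of $\psi(f)$ has absolute value at most
$$
\frac{2l}{p}+\frac{l-1}{\sqrt p}\leq\frac18+\frac14<\frac12 .\qquad\square
$$

\medskip

\textbf{Proof of Proposition~\ref{expansion}:}
Write $G=M\rtimes L$, where $M=\prod_iM_{k_i}(\F_{p_i})$ and
$L=\SL_d(\Z/p_1\cdots p_n\Z)$. The mean of a character of $M$ over the $L$-orbit of
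$\iota$ is the product of the corresponding means in the factors. So the conclusion
of Lemma~\ref{bias} holds for every nontrivial character of $M$.

Let $\pi$ be a unitary representation of $G$ on $\mathcal H$ without nonzero invariant
vectors, and let $\Pi$ be the orthogonal projection onto the $L$-invariant vectors.
Put $A=|L|^{-1}\sum_{g\in L}\pi(g\cdot\iota)$. Since $g\cdot\iota=g\iota g^{-1}$ in $G$,
we have $\Pi\pi(\iota)\Pi=\Pi A\Pi$. The space of $M$-invariant vectors and its
orthogonal complement are both $G$-stable. On the former $\Pi=0$, and on the latter
$\|A\|\leq1/2$. Therefore
$$
\|\Pi\pi(\iota)\Pi\|\leq1/2 .
$$

Suppose that each element of $S$ moves a unit vector $v$ by at most $\epsilon$.
Theorem~\ref{KS}, applied to $v-\Pi v$, gives $\|v-\Pi v\|\leq\epsilon/\kappa_d$. Using
$\kappa_d\leq2$ we obtain
$$
\frac12\leq\|v-\Pi\pi(\iota)\Pi v\|\leq2\|v-\Pi v\|+\|v-\pi(\iota)v\|
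\leq\frac{2\epsilon}{\kappa_d}+\epsilon\leq\frac{4\epsilon}{\kappa_d},
$$
so $\epsilon\geq\kappa_d/8$.
$\square$

\section{Cocycles with polynomial values: Theorem~\ref{cocycles}}\label{free}

Let $H$ be a subgroup of finite index in $\Gamma$. By Shapiro's lemma
$H^1(\Gamma,K[\Gamma/H])\simeq\Hom(H,K)$. The coboundaries form a space of dimension
$[\Gamma:H]-1$, so
\begin{equation}\label{shapiro}
\dim Z^1(\Gamma,K[\Gamma/H])=\dim\Hom(H,K)+[\Gamma:H]-1 .
\end{equation}

Let $R=K[x_1,\dots,x_d]$, and let $R_{\leq n}=\bigoplus_{j=0}^nV_j(K)$ be the space of
polynomials of degree at most $n$. We need the well known fact that $R_{\leq n}$ is
almost a free module over any finite linear group, in any characteristic.

\begin{lemma}\label{almostfree}
Let $L$ be a finite subgroup of $\SL_d(K)$. There are free $K[L]$-submodules
$W_n\subseteq R_{\leq n}$ such that $\dim W_n/\dim R_{\leq n}\to1$ as $n\to\infty$.
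\end{lemma}
\textbf{Proof:}
Let $I=R^L$ be the graded ring of invariants. The $I$-module $R$ is generated by
finitely many homogeneous elements $s_1,\dots,s_m$. Every fraction over $R$ can be
written with an invariant denominator, so the field of fractions of $R$ is a Galois
extension of the field of fractions of $I$, with group $L$. By the normal basis
theorem there is $f\in R$ whose translates $g(f)$, $g\in L$, form a basis of this
extension. Clearing denominators, we find $0\neq\delta\in I$ and $c_{i,g}\in I$ with
$$
\delta s_i=\sum_{g\in L}c_{i,g}\,g(f),\qquad i=1,\dots,m .
$$
Let $a$ bound the degrees of $f$ and of all $c_{i,g}$, and put
$$
W_n=\bigoplus_{g\in L}(I\cap R_{\leq n-a})\,g(f).
$$
This is a free $K[L]$-submodule of $R_{\leq n}$. Any $h\in R_{\leq n-2a}$ can be written
as $\sum_ib_is_i$ with $b_i\in I\cap R_{\leq n-2a}$, and then $\delta h\in W_n$. Hence
$\dim W_n\geq\dim R_{\leq n-2a}$. The lemma follows, because
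$\dim R_{\leq n}=\binom{n+d}{d}$ is a polynomial in $n$.
$\square$

\medskip

We can now prove Theorem~\ref{cocycles}. Let $\Gamma$ have $r$ generators. Apply the
lemma to $L=\rho(\Gamma)$ and put $z=\dim Z^1(\Gamma,K[L])$. The functor
$Z^1(\Gamma,-)$ is additive and left exact, and $\dim Z^1(\Gamma,V)\leq r\dim V$ for
every $V$. Adding the inequalities $(*_1),\dots,(*_n)$ we therefore get
$$
2(\dim R_{\leq n}-1)\leq\dim Z^1(\Gamma,R_{\leq n})
\leq\frac{z}{|L|}\dim W_n+r\dim(R_{\leq n}/W_n).
$$
Divide by $\dim R_{\leq n}$ and let $n\to\infty$. This gives $z\geq2|L|$, and
by~(\ref{shapiro}) we conclude that $\dim\Hom(H,K)\geq|L|+1$.

This proves Theorem~\ref{cocycles}, and with it Theorem~\ref{main}. $\square$

\section{On the finite index subgroups of a mother group}\label{dense}

In this section we pass from homology modulo $p$ to rational homology and prove
Theorem~\ref{betti}. Two known results are needed. The first is due to
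Lazard~\cite[V.2.2.4]{La}.

\begin{theorem}\label{lazard}
If $U$ is a compact $\ell$-adic analytic group, then its completed group ring
$\Z_\ell[[U]]$ is left Noetherian.
\end{theorem}

Let $B$ be an $m\times r$ matrix over the group ring $\Z[\Lambda]$ of a finitely
generated group $\Lambda$. For a finite quotient $Q$ of $\Lambda$ and a field $K$, let
$z(Q,K)$ be the dimension of the kernel of the map $K[Q]^r\to K[Q]^m$ given by $B$.
The second result is the approximation theorem of L\"uck~\cite{Luck}, in the version
for sequences which need not be nested~\cite[\S6]{ES}.

\begin{theorem}\label{approx}
Let $Q_1,Q_2,\dots$ be finite quotients of $\Lambda$ such that every nontrivial element
of $\Lambda$ has trivial image in only finitely many $Q_i$. Then $z(Q_i,\Q)/|Q_i|$
converges, and the limit depends only on $B$.
\end{theorem}

\textbf{Proof of Theorem~\ref{betti}:}
We keep the presentation of $\Gamma$ and the ring $\mathcal A$ from
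Section~\ref{outline}. By Lemmas~\ref{many} and~\ref{noether} this ring maps to $\F_p$
for infinitely many $p$, so $\mathcal A\otimes\Q\neq0$. By the Nullstellensatz there is
a homomorphism from $\mathcal A$ to a number field. As $\mathcal A$ is finitely
generated, its image lies in a ring $\mathcal O$ obtained from the ring of integers by
inverting one positive integer. Let $\rho:\Gamma\to\SL_d(\mathcal O)$ be the resulting
representation and put $\Lambda=\rho(\Gamma)$.

Fix a maximal ideal $\mathfrak l$ of $\mathcal O$, of residue characteristic $\ell$. The
closure $U$ of $\Lambda$ in $\SL_d$ of the $\mathfrak l$-adic completion of $\mathcal O$
is a compact $\ell$-adic analytic group. Consider the rows
$$
\bigl(\rho(\partial w/\partial y_1),\dots,\rho(\partial w/\partial y_r)\bigr)\in\Z[\Lambda]^r,
\qquad w\in\mathcal R .
$$
By Theorem~\ref{lazard}, finitely many of them generate the same left submodule of
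$\Z_\ell[[U]]^r$ as all of them. Let $B$ be the matrix formed by these finitely many
rows. We shall evaluate the limit in Theorem~\ref{approx} along two sequences.

\medskip

First let $Q_i=\Gamma/H_i$ be the image of $\Lambda$ in $\SL_d(\mathcal O/\mathfrak l^i)$.
The action of $\Z[\Lambda]$ on $\Q_\ell[Q_i]$ extends to $\Z_\ell[[U]]$. For this module
the system~(\ref{fox}) is therefore equivalent to the subsystem given by $B$, and
by~(\ref{shapiro})
\begin{equation}\label{ladic}
z(Q_i,\Q)=z(Q_i,\Q_\ell)=b_1(H_i)+|Q_i|-1 .
\end{equation}

Next let $\mathfrak p$ be a maximal ideal of $\mathcal O$ of residue characteristic $p$,
and let $Q_{\mathfrak p}$ be the image of $\Lambda$ in $\SL_d(\mathcal O/\mathfrak p)$. By
Lemma~\ref{noether} the reduction of $\rho$ modulo $\mathfrak p$ satisfies $(*_j)$ for
all $j$. Since $B$ defines a subsystem of~(\ref{fox}), Theorem~\ref{cocycles}
and~(\ref{shapiro}) give
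$$
z(Q_{\mathfrak p},\F_p)=z(Q_{\mathfrak p},\mathcal O/\mathfrak p)\geq2|Q_{\mathfrak p}| .
$$
On $\Z[Q_{\mathfrak p}]^r$ the matrix $B$ acts as an integer matrix in which the absolute
values of the entries of each row add up to at most $C$, where $C\geq1$ depends only on
$B$. Let $t\leq r|Q_{\mathfrak p}|$ be its rank over $\Q$, and let $t-e$ be its rank over
$\F_p$. A nonzero minor of size $t$ is divisible by $p^e$ and has absolute value at most
$C^t$. Hence $e\log p\leq r|Q_{\mathfrak p}|\log C$, and so
$$
\frac{z(Q_{\mathfrak p},\Q)}{|Q_{\mathfrak p}|}\geq2-\frac{r\log C}{\log p}.
$$

\medskip

Theorem~\ref{approx} applies to the sequence $Q_i$, and also to any sequence
$Q_{\mathfrak p}$ with $p\to\infty$. The second sequence shows that the common limit is at
least $2$. By~(\ref{ladic}) we get $\liminf_i b_1(H_i)/[\Gamma:H_i]\geq1$, as required.
$\square$

\medskip

\textbf{Proof of Corollary~\ref{profinite}:}
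Let $S$ be the diagonal copy of $E\cup\{\iota\}$ in $P$. In a continuous unitary
representation of $P$, the subrepresentations which factor through finite subproducts
have dense union. So Proposition~\ref{expansion} gives $\KC(P;S)\geq\kappa_d/8$. A dense
subgroup of $P$ maps onto every factor, and if it is finitely generated then
Theorem~\ref{betti} applies to it.
$\square$

\section{Perfect algebraic groups: Theorem~\ref{perfect}}\label{algebraic}

We may assume that $\bG$ is nontrivial. Put $m=2(r+1)$.

\begin{lemma}\label{sl2}
There are homomorphisms $\phi_1,\dots,\phi_m:\SL_2\to\bG$, defined over $\Q$, whose
images generate $\bG$.
\end{lemma}
\textbf{Proof:}
Let $\mathfrak g=\mathfrak s\oplus\mathfrak u$ be a Levi decomposition of the Lie algebra
of $\bG$. It is enough to find $m$ copies of $\mathfrak{sl}_2(\Q)$ which generate
$\mathfrak g$.

Let $e_\alpha,f_\alpha,h_\alpha$ be Chevalley generators of $\mathfrak s$, indexed by the
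simple roots. A principal $\mathfrak{sl}_2$ contains $e=\sum e_\alpha$ and
$f=\sum c_\alpha f_\alpha$, where all $c_\alpha\neq0$. For a rational point $t$ of the
split maximal torus we have
$$
h:=[\Ad(t)e,f]=\sum_\alpha\alpha(t)c_\alpha h_\alpha .
$$
These elements are Zariski dense in the Cartan subalgebra, so we can choose $t$ such that
the simple roots take distinct values on $h$. A subalgebra containing $e$, $f$ and $h$
then contains every $e_\alpha$ and $f_\alpha$. Thus $\mathfrak s$ is generated by two
copies of $\mathfrak{sl}_2$.

Let $u_1,\dots,u_r$ be the $\mathfrak u$-components of $r$ generators of $\mathfrak g$.
Their images generate the $\mathfrak s$-module $W=\mathfrak u/[\mathfrak u,\mathfrak u]$.
Since $\mathfrak g$ is perfect, $W$ has no nonzero trivial quotient, so $W$ is also
generated by the images of the spaces $[u_i,\mathfrak s]$. Let $\mathfrak h$ be the
subalgebra generated by $\mathfrak s$ and its $r$ conjugates $\Ad(\exp u_i)\mathfrak s$.
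For $x\in\mathfrak s$ we have
$$
\Ad(\exp u_i)x-x\equiv[u_i,x]\pmod{[\mathfrak u,\mathfrak u]} .
$$
Hence the $\mathfrak s$-stable subalgebra $\mathfrak h\cap\mathfrak u$ maps onto $W$. As
$\mathfrak u$ is nilpotent, it follows that $\mathfrak h\supseteq\mathfrak u$, and so
$\mathfrak h=\mathfrak g$.
$\square$

\medskip

By~\cite[Proposition 2.2]{Bo} the group $\bG$ is a finite product of the images of the
$\phi_i$. So we can fix $t$ such that the product map
$$
\Psi:\SL_2^N\to\bG,\qquad N=2mt,
$$
in which the sequence $\phi_1,\dots,\phi_m,\phi_m,\dots,\phi_1$ is repeated $t$ times, is
surjective. Let $D=\dim\bG$. There is a dense open subset $\mathbf V\subseteq\bG$, defined
over $\Q$, over which all fibres of $\Psi$ have dimension $3N-D$. The complement of
$\Psi^{-1}(\mathbf V)$ has dimension less than $3N$. These statements remain true modulo
all large primes $p$. From now on implied constants may depend on all of these data, but
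not on $p$.

Put $G=\bG(\F_p)$ and $G_i=\phi_i(\SL_2(\F_p))$, and let $\mu$ be the image under $\Psi$ of
the uniform probability measure on $\SL_2(\F_p)^N$. A variety of dimension $e$ in a fixed
affine space, defined by equations of bounded degree, has $O(p^e)$ points over $\F_p$.
Therefore
\begin{equation}\label{count}
|G|=O(p^D),\qquad\mu(G\setminus\mathbf V(\F_p))=O(p^{-1}),\qquad
\mu(g)=O(p^{-D})\ \text{ for }g\in\mathbf V(\F_p).
\end{equation}

The subgroup generated by the $G_i$ carries $\mu$, so by~(\ref{count}) it has index $O(1)$
in $G$. On the other hand $G$ is an extension of a $p$-group by a simply connected
Chevalley group. It is thus generated by elements of $p$-power order and has no proper
subgroup of index less than $p$. Hence the $G_i$ generate $G$ when $p$ is large.

Let $\pi$ be a nontrivial irreducible representation of $G$. It is nontrivial on some
$G_i$, so $\dim\pi\geq(p-1)/2$ by Frobenius' bound for $\SL_2(\F_p)$. We now use the
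multiplicity argument of Sarnak and Xue~\cite{SX}. By the Plancherel formula, applied to
the restriction of $\mu$ to $\mathbf V(\F_p)$, and by~(\ref{count}),
$$
\|\pi(\mu)\|\leq O(p^{-1})+
\Bigl(\frac{|G|}{\dim\pi}\sum_{g\in\mathbf V(\F_p)}\mu(g)^2\Bigr)^{1/2}=O(p^{-1/2}).
$$
Let $\Pi_i$ be the orthogonal projection onto the $G_i$-invariant vectors and put
$T=\Pi_m\cdots\Pi_1$. Then $\pi(\mu)=(T^*T)^t$, so $\|T\|^{2t}=O(p^{-1/2})$. Consequently,
if $p$ is large enough, $\|T\|\leq1/2$ in every unitary representation of $G$ without
nonzero invariant vectors.

Finally let $S$ consist of the images of the two matrices in $E\subset\SL_2(\F_p)$ under
$\phi_1,\dots,\phi_m$, so that $|S|\leq2m=4(r+1)$. Suppose that each element of $S$ moves a
unit vector $v$ of such a representation by at most $\epsilon$. By Theorem~\ref{KS},
$$
\frac12\leq\|v-Tv\|\leq\sum_{i=1}^m\|v-\Pi_iv\|\leq\frac{m\epsilon}{\kappa_2}.
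$$
Thus $\KC(G;S)\geq\kappa_2/(2m)$, which proves Theorem~\ref{perfect}. $\square$

\end{document}
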